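\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\ph}{\partial^{\hbar}}
\newcommand{\bt}{{\bf t}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\atzero}{\Bigr|_{{\bf t}=0}}
\newcommand{\word}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Formal solutions to the KP hierarchy\\ from a three-point symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Natanzon--Zabrodin theorem, which describes
the formal solutions of the $\hbar$-dependent KP hierarchy in terms of
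arbitrary Cauchy-like data. Compatibility of the equations is reduced to the
symmetry of a second divided difference. The proof uses neither tau-functions
nor determinants and is the same for all $\hbar$, including $\hbar=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Kadomtsev--Petviashvili (KP) equation, written for a potential $F$ as
\begin{equation}\label{kp}
F_{t_2t_2}=\frac43\,F_{xt_3}-2F_{xx}^2-\frac{\hbar^2}{3}\,F_{xxxx},
\end{equation}
is the first non-linear member of an infinite system of equations in the
times $\bt=\{t_1,t_2,\ldots\}$, the $\hbar$-KP hierarchy \cite{TT}. For
$\hbar\neq0$ the exponential $e^{F/\hbar^2}$ is the tau-function. For
$\hbar=0$ one has the dispersionless hierarchy.

That a solution is determined by its first derivatives along the $x$-axis
goes back to \cite{DN}. Natanzon and Zabrodin \cite[Theorem 4.3]{NZ} replaced
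the derivatives $\p/\p t_k$ by certain deformations $\ph_k$. They proved that
the values of $F$ and $\ph_kF$ at $\bt=0$, the \emph{Cauchy-like data}, can be
prescribed freely, and they expressed all coefficients of the solution
through these data. For later work based on this theorem see
\cite{APSZ1,APSZ2}.

Since the system is overdetermined, the difficulty lies in existence. The
proof in \cite{NZ}, which builds on \cite{ALTZ}, first constructs a
tau-function for $\hbar\ne0$. This takes a family of determinant identities
of all orders, their expansion in Schur functions, and a converse argument
leading back to the Hirota equation. The tau-function is then used to show
that certain operators on an auxiliary differential algebra commute,
commutativity is extended to $\hbar=0$, and $F$ is built from these operators.
Related existence results also rest on additional structures. The Cauchy
problem in Lax form is solved by a factorization of pseudo-differential
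operators of infinite order \cite{Mulase}, and compatibility at $\hbar=0$
is derived in \cite{BDN} from the Frobenius manifolds of type $A_N$.

Here we prove the theorem by working with $F$ alone. Several equations
compete to determine each Taylor coefficient of $F$. We keep one of them,
which defines $F$, and consider the errors in the others. By induction, the
errors are symmetric in all their indices, because the expression
\begin{equation}\label{dd}
\frac{1}{p_1-p_2}\left(\frac{q_1-q_3}{p_1-p_3}-\frac{q_2-q_3}{p_2-p_3}\right)
=\sum_{a=1}^{3}\frac{q_a}{\prod_{b\neq a}(p_a-p_b)}
\end{equation}
is symmetric in the three pairs $(p_a,q_a)$. For one ordering of the indices
the error is zero by construction, so it is zero for all of them.

The symmetry has close precedents. For a \emph{given} solution of the
dispersionless hierarchy, the right hand side of (\ref{dd}) appears in the
residue formula for third derivatives of Boyarsky, Marshakov, Ruchayskiy,
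Wiegmann and Zabrodin \cite[Section 3.3]{BMRWZ}. For $\hbar\neq0$, the
$x$-derivative of the logarithm of equation (\ref{fay}) below is the
superposition rule for Darboux transformations, whose consistency around a
cube is proved by Adler \cite[Section 3]{Adler} by factorizing a third order
operator. Solving a subsystem and propagating the remaining equations is a
classical device, familiar from the Frobenius theorem. What we add is a form
of the symmetry that holds for an \emph{arbitrary} series $F$ and any $\hbar$
(Lemma \ref{three}), and the induction which turns it into an existence
proof (Proposition \ref{enough}).

Section 2 sets up the equations and the universal coefficients. Its content
is due to \cite{NZ}; we include the short proofs to keep the paper
self-contained. Section 3 contains the new argument and the theorem.

\subsection{Preliminaries}

\paragraph{Formal series.}
Let $A$ be a commutative $\QQ$-algebra with a derivation $\p$, and let
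$\hbar\in A$ satisfy $\p\hbar=0$. The cases of interest are smooth functions
or formal series in $x$, with $\p=\p_x$ and with $\hbar$ either a number
(possibly zero) or a formal parameter. We work in the ring
$R=A[[t_1,t_2,\ldots]]$ and write $\p_k=\p/\p t_k$. The derivation $\p$ acts
on coefficients, so it commutes with the $\p_k$ and with setting $\bt=0$.

\paragraph{Young diagrams.}
A diagram $\lambda=[\lambda_1\geq\ldots\geq\lambda_\ell]$ has
$\ell=\ell(\lambda)$ non-zero rows and $|\lambda|=\sum_i\lambda_i$ boxes. We put
$\rho(\lambda)=\prod_i\lambda_i$ and $\sigma(\lambda)=\prod_k n_k!$, where
$n_k$ counts the rows of length $k$.

\paragraph{Dual bases.}
Let $h_\lambda=h_{\lambda_1}\cdots h_{\lambda_\ell}$ and $m_\lambda$ be the
complete and the monomial symmetric functions of variables $x_i$, written
as polynomials in $t_k=\frac1k\sum_i x_i^k$. Thus
$\sum_{k\geq0}h_k(\bt)z^k=\exp\sum_{k\geq1}t_kz^k$. The only fact we quote is
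the duality of these two bases \cite[Chapter I, \S\S4--5]{Mac}:
\begin{equation}\label{dual}
h_\mu(\tilde\p)\,m_\lambda(\bt)\atzero=\delta_{\lambda\mu},\qquad
\tilde\p=\{\p_1,\tfrac12\p_2,\tfrac13\p_3,\ldots\}.
\end{equation}
It serves only to identify the basis in which the solution is written.

\section{The $\hbar$-KP hierarchy}

\subsection{The deformed derivatives}

Put $D(z)=\sum_{k\geq1}z^{-k}\p_k/k$ and define commuting operators $\ph_k$ by
\begin{equation}\label{Delta}
\Delta(z)=\frac{e^{\hbar D(z)}-1}{\hbar}
:=\sum_{n\geq1}\frac{\hbar^{n-1}}{n!}\,D(z)^n
=\sum_{k\geq1}\frac{z^{-k}}{k}\,\ph_k .
\end{equation}
We set $\ph_0=1$, $\ph_\lambda=\ph_{\lambda_1}\cdots\ph_{\lambda_\ell}$ and
$\Delta_a=\Delta(z_a)$. Note that $D(z)=\Lambda(\Delta(z))$, where
\[
\Lambda(y)=\frac{\log(1+\hbar y)}{\hbar}
:=\sum_{n\geq1}\frac{(-\hbar)^{n-1}}{n}\,y^n .
\]

\begin{lemma}\label{rules}
For $G_1,\ldots,G_m\in R$ and $k\geq1$,
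\begin{equation}\label{leibniz}
\ph_k(G_1\cdots G_m)=\sum_{\substack{k_1+\ldots+k_m=k\\ k_a\geq0}}
\frac{\hbar^{\nu-1}k}{[k_1\ldots k_m]}\;\ph_{k_1}G_1\cdots\ph_{k_m}G_m,
\end{equation}
where $\nu$ is the number of non-zero $k_a$ and $[k_1\ldots k_m]$ is their
product. For any $Q\in R[[z_1^{-1},z_2^{-1}]]$ with constant term $1$,
\begin{equation}\label{logrule}
\Delta_3\log Q=\Lambda\bigl(Q^{-1}\Delta_3Q\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Each coefficient of these identities is polynomial in the parameter $\hbar$
of (\ref{Delta}), so we may treat that parameter as a new indeterminate. The
operator $T=1+\hbar\Delta(z)$ is the shift $t_k\mapsto t_k+\hbar z^{-k}/k$.
Hence $T(G_1\cdots G_m)=TG_1\cdots TG_m$ and $T\log Q-\log Q=\log(TQ/Q)$.
Take the coefficient of $z^{-k}$ in the first equality, put $z=z_3$ in the
second, and cancel a factor $\hbar$.
\end{proof}

\begin{lemma}\label{taylor}
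For any family $g_\lambda\in A$, indexed by all diagrams including the empty
one, there is exactly one $G\in R$ with $\ph_\lambda G|_{\bt=0}=g_\lambda$ for
all $\lambda$. It is
\begin{equation}\label{tl}
G=\sum_\lambda\frac{g_\lambda}{\sigma(\lambda)}\,t^\hbar_\lambda,\qquad
t^\hbar_\lambda:=\frac{\sigma(\lambda)}{\rho(\lambda)}\,
\hbar^{\ell(\lambda)}m_\lambda(\bt/\hbar),
\end{equation}
and the $t^\hbar_\lambda$ are polynomials in $\bt$ and $\hbar$.
\end{lemma}

\begin{proof}
By (\ref{Delta}), $\ph_\lambda$ equals
$\p_\lambda=\p_{\lambda_1}\cdots\p_{\lambda_\ell}$ plus a
$\QQ[\hbar]$-linear combination of the $\p_\mu$ with $|\mu|=|\lambda|$ and
$\ell(\mu)>\ell(\lambda)$. For each value of $|\lambda|$ this is a finite
unitriangular transformation. The ordinary Taylor formula therefore gives a
unique $G$, of the form $\sum g_\lambda v_\lambda$, where the universal
polynomials $v_\lambda\in\QQ[\hbar][\bt]$ are characterized by
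$\ph_\mu v_\lambda|_{\bt=0}=\delta_{\lambda\mu}$. For indeterminate $\hbar$ we
have $\ph_\mu=\rho(\mu)\hbar^{-\ell(\mu)}h_\mu(\hbar\tilde\p)$, so
(\ref{dual}) gives $v_\lambda=t^\hbar_\lambda/\sigma(\lambda)$.
\end{proof}

\subsection{The Hirota equation and its components}

For any $F\in R$ put
\[
Q_{ab}=1-\frac{\Delta_a\p F-\Delta_b\p F}{z_a-z_b}.
\]
This is a power series in $z_a^{-1},z_b^{-1}$ with constant term $1$, because
for any series $g(z)=\sum_{s\geq1}g_sz^{-s}$
\begin{equation}\label{quot}
-\frac{g(z_1)-g(z_2)}{z_1-z_2}=\sum_{i,j\geq1}g_{i+j-1}\,z_1^{-i}z_2^{-j}.
\end{equation}

\begin{definition}
A \emph{formal solution} of the $\hbar$-KP hierarchy is a series $F\in R$
satisfying the Hirota equation (the differential Fay identity)
\begin{equation}\label{fay}
e^{\Delta_1\Delta_2F}=Q_{12}.
\end{equation}
\end{definition}

For an arbitrary $F$, define the \emph{errors} $E_{ij}=E_{ji}\in R$ by
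\begin{equation}\label{error}
E(z_1,z_2)=\Delta_1\Delta_2F-\log Q_{12}
=\sum_{i,j\geq1}\frac{z_1^{-i}z_2^{-j}}{ij}\,E_{ij}.
\end{equation}
Then $F$ is a solution if and only if all $E_{ij}$ vanish. Expanding the
logarithm with the help of (\ref{quot}), we find
\begin{equation}\label{Eij}
E_{ij}=\ph_i\ph_jF-\sum_{m\geq1}\ \sum_{s_1,\ldots,s_m\geq1}
P_{ij}(s_1,\ldots,s_m)\;\p\ph_{s_1}F\cdots\p\ph_{s_m}F .
\end{equation}
Here $P_{ij}(s_1,\ldots,s_m)$ is $(-1)^{m+1}ij/(m\,s_1\cdots s_m)$ times the
number of ways to write $i=i_1+\ldots+i_m$ and $j=j_1+\ldots+j_m$ in positive
integers with $i_a+j_a=s_a+1$ for all $a$. It vanishes unless
$\sum_a(s_a+1)=i+j$, so the sum is finite.

\begin{remark}
We have $E_{1j}=\ph_j(\p_1-\p)F$. By Lemma \ref{taylor}, the equations
$E_{1j}=0$ say exactly that $(\p_1-\p)F$ does not depend on $\bt$. This is the
convention $F=\phi(x)+\hat F(x+t_1,t_2,\ldots)$ of \cite{NZ}, under which $\p$
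and $\p_1$ are interchangeable in (\ref{fay}). The equation $E_{22}=0$ then
becomes (\ref{kp}).
\end{remark}

\subsection{Higher derivatives of a solution}

By a \emph{word} we mean a two-row matrix of positive integers with at least
one column. We use the notation
\[
w=\word{s_1\ldots s_m}{l_1\ldots l_m},\qquad
|w|=\sum_a(s_a+l_a),\qquad
F^w=\prod_a\p^{l_a}\ph_{s_a}F .
\]
For such a word and $s,l,k\geq1$ put
\[
C_k(s,l\,|\,w)=\frac{l!}{(l_1-1)!\cdots(l_m-1)!}\,P_{sk}(s_1,\ldots,s_m)
\quad\mbox{if }\ \sum_a(l_a-1)=l,
\]
and $C_k(s,l\,|\,w)=0$ otherwise. Let $C_0(s,l\,|\,w)$ be $1$ if $w$ is the
single column with entries $s,l$, and $0$ otherwise.

The universal coefficients $P^\hbar_{i_1\ldots i_r}(w)\in\QQ[\hbar]$ are
defined recursively. For $r=2$, $P^\hbar_{i_1i_2}(w)$ is
$P_{i_1i_2}(s_1,\ldots,s_m)$ if all $l_a=1$, and $0$ otherwise. For $r\geq3$,
\begin{equation}\label{rec}
P^\hbar_{i_1\ldots i_r}(w)=\sum
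P^\hbar_{i_1\ldots i_{r-1}}\word{s_1\ldots s_m}{l_1\ldots l_m}\,
\frac{\hbar^{\nu-1}\,i_r}{[k_1\ldots k_m]}\,
\prod_{a=1}^mC_{k_a}(s_a,l_a\,|\,w_a).
\end{equation}
The sum runs over all ways of cutting $w$ into consecutive words
$w_1,\ldots,w_m$ ($m\geq1$), all $s_a,l_a\geq1$, and all $k_a\geq0$ with
$k_1+\ldots+k_m=i_r$.\footnote{This is the recurrence of
\cite[Section 3.4]{NZ}, with the case $k_a=0$ made explicit. We use the
summation range from the proof of Theorem 3.3 there, in which the top row of
a block $w_a$ with $n_a$ columns and $k_a\geq1$ has sum $s_a+k_a-n_a$. The
conditions on this sum listed just after the recurrence in the arXiv text are
misprinted.}

A non-zero factor $C_{k_a}(s_a,l_a\,|\,w_a)$ forces $|w_a|=s_a+l_a+k_a$ and
bounds the bottom entries of $w_a$ by $l_a+1$. So the sum is finite, and by
induction $P^\hbar_{i_1\ldots i_r}(w)=0$ unless $|w|=i_1+\ldots+i_r$ and all
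bottom entries of $w$ are at most $r-1$.

\begin{lemma}\label{higher}
If $F$ is a formal solution, then for $r\geq2$
\[
\ph_{i_1}\cdots\ph_{i_r}F=\sum_wP^\hbar_{i_1\ldots i_r}(w)\,F^w .
\]
\end{lemma}

\begin{proof}
For $r=2$ this is $E_{i_1i_2}=0$. Applying $\p^l$ to $E_{sk}=0$ gives
\[
\ph_k\bigl(\p^l\ph_sF\bigr)=\sum_wC_k(s,l\,|\,w)\,F^w ,
\]
which also holds, trivially, for $k=0$. Apply $\ph_{i_r}$ to the formula for
$r-1$, expand by (\ref{leibniz}), and substitute the last equality in each
factor. The resulting coefficients are (\ref{rec}).
\end{proof}

\section{Formal solution of the hierarchy}

\subsection{The three-point symmetry}

In this subsection $F\in R$ is not assumed to be a solution.

\begin{lemma}\label{three}
Let $I$ be an ideal of $R$ containing all the $\p E_{ij}$. Then the class of
$\ph_kE_{ij}$ modulo $I$ is symmetric in $i,j,k\geq1$.
\end{lemma}

\begin{proof}
We compute in $R[[z_1^{-1},z_2^{-1},z_3^{-1}]]$ and write $\equiv$ for
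coefficientwise congruence modulo $I$. From the definition of $Q_{12}$,
\[
\Delta_3Q_{12}=-\frac{\p\,(\Delta_1\Delta_3F-\Delta_2\Delta_3F)}{z_1-z_2}
\equiv-\frac{\p\,(\log Q_{13}-\log Q_{23})}{z_1-z_2}.
\]
Indeed, the two fractions differ by
$\p\bigl(E(z_1,z_3)-E(z_2,z_3)\bigr)/(z_1-z_2)$, whose coefficients are
rational multiples of the $\p E_{ij}$ by (\ref{quot}). Now (\ref{logrule})
gives
\begin{equation}\label{cube}
\Delta_3E(z_1,z_2)\equiv\Delta_1\Delta_2\Delta_3F-\Lambda(S),\qquad
S:=-\frac{\p\,(\log Q_{13}-\log Q_{23})}{(z_1-z_2)\,Q_{12}},
\end{equation}
where $S$ is a power series without constant term.

Put $p_a=z_a-\Delta_a\p F$. Then $(z_a-z_b)Q_{ab}=p_a-p_b$, and so
\[
S=-\frac{1}{p_1-p_2}\left(\frac{\p p_1-\p p_3}{p_1-p_3}
-\frac{\p p_2-\p p_3}{p_2-p_3}\right).
\]
(For this equality we invert the elements $z_a^{-1}$ and
$z_a^{-1}-z_b^{-1}$. Nothing is lost, since they are not zero divisors in a
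power series ring.) By (\ref{dd}), $S$ is symmetric in $z_1,z_2,z_3$. Hence so
is the right hand side of the congruence (\ref{cube}). On its left hand side,
the coefficient of $z_1^{-i}z_2^{-j}z_3^{-k}$ is $\ph_kE_{ij}/(ijk)$.
\end{proof}

As a result, it is enough to impose one condition for each Young diagram.

\begin{proposition}\label{enough}
A series $F\in R$ is a formal solution if and only if
\begin{equation}\label{cond}
\ph_{\lambda_3}\cdots\ph_{\lambda_\ell}\,E_{\lambda_1\lambda_2}\atzero=0
\qquad\mbox{for all diagrams $\lambda$ with $\ell=\ell(\lambda)\geq2$}.
\end{equation}
\end{proposition}

\begin{proof}
A solution clearly satisfies (\ref{cond}). For the converse, let
\[
I_n=\bigl\{G\in R:\ \ph_\mu G|_{\bt=0}=0\ \mbox{ whenever }\ \ell(\mu)<n\bigr\}.
\]
This set is preserved by $\p$, and it is an ideal by (\ref{leibniz}). By Lemma
\ref{taylor}, $\bigcap_nI_n=0$. It therefore suffices to show, by induction on
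$n$, that $I_n$ contains all the $E_{ij}$. For $n=1$ this is (\ref{cond}) with
$\ell=2$, since $E_{ij}=E_{ji}$.

Suppose it holds for some $n\geq1$, and consider, for positive indices,
\[
e(i,j,k_1,\ldots,k_n)=\ph_{k_1}\cdots\ph_{k_n}E_{ij}\atzero .
\]
This is symmetric in $k_1,\ldots,k_n$. It is also symmetric in $i,j,k_1$, by
Lemma \ref{three} with $I=I_n$, because the map
$G\mapsto\ph_{k_2}\cdots\ph_{k_n}G|_{\bt=0}$ vanishes on $I_n$. Thus $e$ is
symmetric in all $n+2$ arguments. When they are arranged in non-increasing
order, $e=0$ by (\ref{cond}). So $e$ vanishes identically, and
$E_{ij}\in I_{n+1}$.
\end{proof}

\subsection{The solution with given Cauchy-like data}

\begin{theorem}[Natanzon--Zabrodin]\label{main}
Let $\hbar$ be arbitrary and let $f_0,f_1,f_2,\ldots$ be any elements of $A$,
for instance smooth or formal functions of $x$. The $\hbar$-KP hierarchy has
exactly one formal solution $F$ with
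\[
F|_{\bt=0}=f_0,\qquad \ph_kF|_{\bt=0}=f_k\quad(k\geq1).
\]
It is given by
\begin{equation}\label{series}
F=f_0+\sum_{|\lambda|\geq1}\frac{f^\hbar_\lambda}{\sigma(\lambda)}\,
t^\hbar_\lambda ,
\end{equation}
where $f^\hbar_{[k]}=f_k$ and, for $\ell=\ell(\lambda)\geq2$,
\begin{equation}\label{coef}
f^\hbar_\lambda=\sum_{m\geq1}\
\sum_{\substack{s_1+l_1+\ldots+s_m+l_m=|\lambda|\\
s_a\geq1,\ 1\leq l_a\leq\ell-1}}
P^\hbar_{\lambda_1\ldots\lambda_\ell}\word{s_1\ldots s_m}{l_1\ldots l_m}\,
\p^{l_1}f_{s_1}\cdots\p^{l_m}f_{s_m}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{taylor}, the series with the given data are exactly the series
(\ref{series}) with $f^\hbar_{[k]}=f_k$, the remaining coefficients
$f^\hbar_\lambda=\ph_\lambda F|_{\bt=0}$ being free. By (\ref{Eij}) and
(\ref{leibniz}), condition (\ref{cond}) for a diagram $\lambda$ has the form
\[
f^\hbar_\lambda=\mbox{a polynomial in the }\p f^\hbar_\mu\mbox{ with }
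1\leq\ell(\mu)<\ell(\lambda),
\]
since each factor $\p\ph_sF$ in (\ref{Eij}) receives at most $\ell(\lambda)-2$
further deformed derivatives. By recursion on $\ell(\lambda)$, exactly one
choice of the free coefficients satisfies all these conditions. Proposition
\ref{enough} now gives existence and uniqueness. Formula (\ref{coef}) is Lemma
\ref{higher} at $\bt=0$.
\end{proof}

The statement for ordinary Cauchy data \cite[Corollary 4.4]{NZ} follows by the
same triangular inversion as there.

\begin{corollary}
The solution (\ref{series}) satisfies
\begin{equation}\label{cauchy}
\p_kF\atzero=k\sum_{|\lambda|=k}
\frac{(-\hbar)^{\ell(\lambda)-1}\,(\ell(\lambda)-1)!}
{\sigma(\lambda)\,\rho(\lambda)}\;f^\hbar_\lambda .
\end{equation}
Any prescribed values of $F|_{\bt=0}$ and $\p_kF|_{\bt=0}$, $k\geq1$, are
attained by exactly one formal solution.
\end{corollary}

\begin{proof}
Take the coefficient of $z^{-k}$ in $D(z)=\Lambda(\Delta(z))$. The rows of
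$\lambda$ have $\ell(\lambda)!/\sigma(\lambda)$ distinct orderings, which gives
(\ref{cauchy}). By (\ref{coef}), the right hand side of (\ref{cauchy}) is $f_k$
plus a differential polynomial in $f_1,\ldots,f_{k-1}$. These relations can
therefore be solved, uniquely, for $f_1,f_2,\ldots$ in turn, and Theorem
\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{TT} K.~Takasaki and T.~Takebe, \emph{Integrable hierarchies and
dispersionless limit}, Rev. Math. Phys. {\bf 7} (1995) 743--808,
arXiv:hep-th/9405096.

\bibitem{DN} B.~Dubrovin and S.~Natanzon, \emph{Real theta-function solutions
of the Kadomtsev--Petviashvili equation}, Math. USSR Izv. {\bf 32} (1989)
269--288.

\bibitem{NZ} S.~Natanzon and A.~Zabrodin, \emph{Formal solution to the KP
hierarchy}, arXiv:1509.04472; J. Phys. A {\bf 49} (2016) 145206.

\bibitem{APSZ1} A.~Andreev, A.~Popolitov, A.~Sleptsov and A.~Zhabin,
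\emph{Genus expansion of matrix models and $\hbar$ expansion of KP hierarchy},
arXiv:2008.06416.

\bibitem{APSZ2} A.~Andreev, A.~Popolitov, A.~Sleptsov and A.~Zhabin,
\emph{Combinatorics of KP hierarchy structural constants}, arXiv:2101.10188.

\bibitem{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi and A.~Zabrodin,
\emph{The master $T$-operator for the Gaudin model and the KP hierarchy},
Nucl. Phys. B {\bf 883} (2014) 173--223.

\bibitem{Mulase} M.~Mulase, \emph{Complete integrability of the
Kadomtsev--Petviashvili equation}, Adv. Math. {\bf 54} (1984) 57--66.

\bibitem{BDN} A.~Basalaev, P.~Dunin-Barkowski and S.~Natanzon,
\emph{Integrable hierarchies associated to infinite families of Frobenius
manifolds}, arXiv:2007.11974.

\bibitem{BMRWZ} A.~Boyarsky, A.~Marshakov, O.~Ruchayskiy, P.~Wiegmann and
A.~Zabrodin, \emph{On associativity equations in dispersionless integrable
hierarchies}, Phys. Lett. B {\bf 515} (2001) 483--492, arXiv:hep-th/0105260.

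\bibitem{Adler} V.~E.~Adler, \emph{The tangential map and associated
integrable equations}, J. Phys. A {\bf 42} (2009) 332004, arXiv:0906.1425.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
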